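\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\renewcommand{\P}{\mathbf P}
\newcommand{\Q}{\mathbf Q}
\newcommand{\D}{\mathbf D}
\newcommand{\reps}{\rho_\eps}
\newcommand{\ueps}{u_\eps}
\newcommand{\meps}{m_\eps}
\newcommand{\aeps}{a_\eps}
\newcommand{\weps}{w_\eps}
\newcommand{\seps}{\sigma_\eps}
\newcommand{\Leps}{\Lambda_\eps}
\newcommand{\Feps}{F_\eps}
\newcommand{\Seps}{\mathbf S_\eps}
\newcommand{\Teps}{\mathbf T_\eps}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

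\title[Low Mach number limit for quantum Navier--Stokes]
{A short proof of the low Mach number limit for the quantum
Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Antonelli, Hientzsch and Marcati proved that weak solutions of the quantum
Navier--Stokes equations in $\R^3$, with ill-prepared data of finite energy,
converge to weak solutions of the incompressible Navier--Stokes equations as
the Mach number vanishes. Their proof uses refined Strichartz estimates for
the Bogoliubov dispersion relation. We give an elementary, self-contained proof
in which the entire quantum term is a source for the ordinary acoustic system.
The only dispersion needed comes from the explicit formula for the Poisson
kernel. The argument also extends the decay of the acoustic waves in
$L^2_tL^q_x$ from $2<q<12/5$ to $2<q<3$.
\end{abstract}

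\maketitle

\section{Introduction}

A viscous quantum fluid at Mach number $\eps\in(0,1]$ is described on
$(0,T)\times\R^3$ by the quantum Navier--Stokes system
\begin{equation}\label{eq:QNS}
\left\{
\begin{aligned}
&\partial_t\reps+\dive(\reps\ueps)=0,\\
&\partial_t(\reps\ueps)+\dive(\reps\ueps\otimes\ueps)
 +\frac{\nabla\reps^\gamma}{\gamma\eps^2}
 =2\nu\dive(\reps\D\ueps)
 +2\kappa^2\reps\nabla\Big(\frac{\Delta\sqrt{\reps}}{\sqrt{\reps}}\Big).
\end{aligned}
\right.
\end{equation}
Here $\reps\ge0$ is the density, $\ueps$ is the velocity, $\D\ueps$ is its
symmetric gradient, and $\nu,\kappa>0$, $\gamma>1$ are constants. The
associated energy is
\begin{equation}\label{eq:energy}
\begin{gathered}
E_\eps=\int_{\R^3}\frac12\reps|\ueps|^2+2\kappa^2|\nabla\sqrt{\reps}|^2
+\pi_\eps(\reps)\dd x,\\
\pi_\eps(\rho)=\frac{\rho^\gamma-1-\gamma(\rho-1)}{\eps^2\gamma(\gamma-1)}.
\end{gathered}
\end{equation}
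If it stays bounded as $\eps\to0$, the density tends to $1$, and one expects
the velocity to approach a solution of
\begin{equation}\label{eq:INS}
\partial_tu+\dive(u\otimes u)+\nabla p=\nu\Delta u,\qquad \dive u=0.
\end{equation}

Antonelli, Hientzsch and Marcati \cite{AHM} justified this limit for
ill-prepared data of bounded energy and for weak solutions satisfying a
Bresch--Desjardins (BD) entropy inequality \cite{BDL}. Such solutions are
constructed in \cite{AHS}. There are two obstacles. The viscosity degenerates
at vacuum, so no estimate on $\ueps$ itself is available. Moreover,
ill-prepared data generate fast acoustic waves.

In \cite{AHM} the linear part of the quantum term is kept in the acoustic
operator, which then has the Bogoliubov symbol
$\eps^{-1}|\xi|(1+\eps^2\kappa^2|\xi|^2)^{1/2}$. Strichartz estimates for it
are derived from a stationary phase theorem of Gustafson, Nakanishi and Tsai
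\cite{GNT}, the Keel--Tao theorem \cite{KT} and a summation in Besov spaces.
The later works \cite{AHM2,H,CDH} on this limit and related ones also use the
modified dispersion relation.

Our purpose is to show that the main theorem of \cite{AHM} needs none of this
machinery. The proof rests on three observations.
\begin{enumerate}[(a)]
\item The pointwise inequality
$(\sqrt\rho-1)^2\le\gamma\eps^2\pi_\eps(\rho)$ holds for every $\gamma>1$.
It removes the need for Orlicz spaces and for separate cases in $\gamma$.
\item The momentum is bounded in $L^2(0,T;H^{1/2})$, so its high frequencies
are uniformly small. We can therefore afford to lose any fixed number of
derivatives in the acoustic estimate. In particular the whole quantum term,
which carries no negative power of $\eps$, can be treated as a source.
\item Smoothing by $e^{-\delta|D|}$ turns the acoustic propagator into the
Poisson semigroup at a complex time. Its kernel is a rational function whose
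decay can be read off directly.
\end{enumerate}
From outside we use only Sobolev embeddings, elementary interpolation
inequalities and the Aubin--Lions lemma. We do not recover the Strichartz
estimates of \cite{AHM}, which are of independent interest.

Several ingredients come from earlier work. The Helmholtz splitting of the
momentum and the use of dispersion after smoothing follow the treatment of
classical fluids by Lions and Masmoudi \cite{LM} and by Desjardins and Grenier
\cite{DG}; see also Ukai \cite{U}. Leaving a capillary term of order one out of
the singular operator has a precedent in Fanelli's study of rotating fluids
\cite[Section 4]{F}, where the RAGE theorem gives convergence locally in space.
Classical acoustics is also used in \cite{YJY,KL} for a damped version of
\eqref{eq:QNS} with a smooth limit flow. The idea of extracting fractional
regularity of the momentum from identity \eqref{eq:T} below is taken from
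\cite{AHM}, as is the overall scheme of the passage to the limit. Inequality
(a) is a variant of the familiar bound of the Hellinger distance by the
relative entropy. Finally, the $TT^*$ method (see \cite{KT}) and Poisson
kernels at complex time (see, e.g., \cite{AZ}) are standard tools for wave
equations. Our contribution is the reduction of the theorem to these
elementary facts.

Section~\ref{sec:pre} fixes the notion of solution and states the theorem.
Section~\ref{sec:est} bounds the density and the momentum,
Section~\ref{sec:ac} shows that the acoustic waves vanish, and
Section~\ref{sec:conv} identifies the limit. The dispersive inequality is
proved in Appendix~\ref{app:disp}.

\section{Preliminaries}\label{sec:pre}

\subsection*{Notations}
We fix an arbitrary $T\in(0,\infty)$ and write $L^pX$ for $L^p(0,T;X)$.
Function spaces are over $\R^3$ unless another domain is indicated. Constants
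$C$ may depend on $T,\nu,\kappa,\gamma$, on the exponents and on the bounds for
the data, but not on $\eps$ or on the smoothing parameter $\delta$.
``Bounded'' means bounded uniformly in $\eps$.

Let $|D|$ be the Fourier multiplier with symbol $|\xi|$, and let
$\Q=\nabla\Delta^{-1}\dive$ and $\P=I-\Q$. The operators $\P$, $\Q$ and
$|D|^{-1}\nabla$ have bounded symbols, so they are continuous on every $H^s$.
They also map real functions to real functions. We use the Sobolev embeddings
\[
H^{3(\frac12-\frac1q)}\subset L^q\quad(2\le q<\infty),\qquad
H^s\subset L^\infty\quad(s>\tfrac32),
\]
and their consequences $L^{3/2}\subset H^{-1/2}$ and $L^1\subset H^{-2}$.

\subsection*{Weak solutions}
As in \cite{AHM}, the unknowns are $\sqrt{\reps}$ and
$\Leps=\sqrt{\reps}\,\ueps$. The momentum is
$\meps=\reps\ueps=\sqrt{\reps}\,\Leps$, and $\reps|\ueps|^2$ means
$|\Leps|^2$. A superscript $0$ denotes initial data.

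\begin{definition}\label{def:sol}
A \emph{BD-entropic weak solution} of \eqref{eq:QNS} is a pair with
$\sqrt{\reps},\nabla\sqrt{\reps},\Leps\in L^2_{loc}$ that has the following
properties.
\begin{enumerate}[(i)]
\item There is a tensor $\Teps\in L^2L^2$, with symmetric part $\Seps$ and
antisymmetric part $\mathbf A_\eps$, such that in the sense of distributions
\begin{equation}\label{eq:T}
\nabla\meps=\sqrt{\reps}\,\Teps+2\Leps\otimes\nabla\sqrt{\reps}.
\end{equation}
\item The equations $\partial_t\reps+\dive\meps=0$ and
\begin{equation}\label{eq:mom}
\begin{gathered}
\partial_t\meps+\dive\mathbf M_\eps+\frac{\nabla\reps^\gamma}{\gamma\eps^2}
=\kappa^2\nabla\Delta\reps,\\
\mathbf M_\eps:=\Leps\otimes\Leps
+4\kappa^2\nabla\sqrt{\reps}\otimes\nabla\sqrt{\reps}
-2\nu\sqrt{\reps}\,\Seps,
\end{gathered}
\end{equation}
hold with initial data $(\reps^0,\meps^0)$ when tested against functions in
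$C_c^\infty([0,T)\times\R^3)$.
\item For almost every $t$,
\begin{equation}\label{eq:EI}
E_\eps(t)+2\nu\int_0^t\!\!\int|\Seps|^2\le E_\eps(0).
\end{equation}
\item Set
$B_\eps=\int\frac12|\Leps+2c\nabla\sqrt{\reps}|^2+|\nabla\sqrt{\reps}|^2
+\pi_\eps(\reps)\dd x$, with $c>0$ independent of $\eps$. For almost every $t$,
\begin{equation}\label{eq:BD}
B_\eps(t)+\nu\int_0^t\!\!\int\Big(|\mathbf A_\eps|^2+|\nabla^2\sqrt{\reps}|^2
+\frac{|\nabla\reps^{\gamma/2}|^2}{4\gamma\eps^2}\Big)\le CB_\eps(0).
\end{equation}
\end{enumerate}
\end{definition}

This is the class considered in \cite{AHM}. Equation \eqref{eq:mom} is the form
of the momentum equation displayed in \cite[Section 2]{AHM}; in the integral
formulation there, $\sqrt{\reps}\,\Seps$ is eliminated by means of
\eqref{eq:T}.

A \emph{weak solution of \eqref{eq:INS} with datum $v_0$} is a divergence-free
field $u\in L^\infty L^2\cap L^2H^1$ such that
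\begin{equation}\label{eq:weakINS}
\int v_0\cdot\psi(0)+\int_0^T\!\!\int u\cdot\partial_t\psi
+(u\otimes u-2\nu\D u):\nabla\psi=0
\end{equation}
for all divergence-free $\psi\in C_c^\infty([0,T)\times\R^3;\R^3)$.

\subsection*{Main result}
The assumptions on the data are those of \cite{AHM}:
\begin{equation}\label{eq:data}
\|\Leps^0\|_{L^2}+\|\nabla\sqrt{\reps^0}\|_{L^2}
+\|\pi_\eps(\reps^0)\|_{L^1}\le C,\qquad
\Leps^0\rightharpoonup u_0\ \text{ in }L^2.
\end{equation}

\begin{theorem}\label{thm:main}
Let $\gamma>1$ and $0<T<\infty$. Let $(\reps,\ueps)$ be BD-entropic weak
solutions of \eqref{eq:QNS} whose data satisfy \eqref{eq:data}.
\begin{enumerate}[(i)]
\item As $\eps\to0$, $\reps-1\to0$ in $L^\infty L^2\cap L^4H^s$ for every
$0\le s<1$.
\item For every $2<q<3$, $\Q(\reps\ueps)\to0$ in $L^2L^q$.
\item Suppose that $\sqrt{\reps}\,\ueps$ converges weakly-$*$ to $u$ in
$L^\infty L^2$ along a sequence $\eps\to0$. Then the convergence is strong in
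$L^2L^2_{loc}$, the limit belongs to $L^\infty L^2\cap L^2H^1$, and it is a
weak solution of \eqref{eq:INS} with datum $\P u_0$.
\item Every such limit belongs to $L^{2/s}H^s$ for $0\le s\le1$. In particular,
$u\in L^pH^s$ whenever $0\le s\le\frac12$ and $1\le p<\frac4{1+4s}$.
\end{enumerate}
\end{theorem}

This contains the main theorem of \cite{AHM}, where (ii) is stated for
$2<q<\frac{12}5$. The proof is unchanged if $\nu$ and $\kappa$ depend on $\eps$
and have positive limits.

\section{Uniform estimates}\label{sec:est}

The hypotheses of Theorem~\ref{thm:main} are in force from now on. Put
$\aeps=\sqrt{\reps}-1$. By \eqref{eq:data}, $E_\eps(0)+B_\eps(0)\le C$. Hence
\eqref{eq:EI} and \eqref{eq:BD} give
\begin{equation}\label{eq:bounds}
\|\Leps\|_{L^\infty L^2}+\|\nabla\aeps\|_{L^\infty L^2}
+\|\pi_\eps(\reps)\|_{L^\infty L^1}
+\|\Teps\|_{L^2L^2}+\|\nabla^2\aeps\|_{L^2L^2}\le C.
\end{equation}
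The proof of the theorem uses \eqref{eq:EI} and \eqref{eq:BD} only through
these bounds.

\subsection{Bounds on the density}

\begin{lemma}\label{lem:density}
\begin{enumerate}[(i)]
\item $\|\aeps\|_{L^\infty L^2}+\|\aeps^0\|_{L^2}\le C\eps$.
\item $\aeps$ is bounded in $L^\infty H^1\cap L^2H^2$ and tends to $0$ in
$L^2H^1\cap L^2L^\infty$.
\item $\|\reps-1\|_{L^\infty L^2}\le C\eps^{1/2}$, and
$\|\reps-1\|_{L^4H^s}\le C\eps^{(1-s)/2}$ for $0\le s\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $r\ge0$, multiply Bernoulli's inequality
$r^{2\gamma-1}\ge1+(2\gamma-1)(r-1)$ by $r$ and subtract $1+\gamma(r^2-1)$.
The result is
\[
r^{2\gamma}-1-\gamma(r^2-1)\ge(\gamma-1)(r-1)^2 .
\]
Thus $\aeps^2\le\gamma\eps^2\pi_\eps(\reps)$, and likewise for the data. This
proves (i).

The bounds in (ii) follow from (i) and \eqref{eq:bounds}. Interpolating between
$L^2L^2$ and $L^2H^2$, we find that $\aeps\to0$ in $L^2H^{7/4}$, which embeds
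in $L^2H^1\cap L^2L^\infty$.

Since $\aeps$ is bounded in $L^\infty L^6$, for almost every $t$ and every
$g\in H^1$ we have
\[
\|\aeps g\|_{L^2}\le C\|g\|_{L^3}\le C\|g\|_{L^2}^{1/2}\|g\|_{H^1}^{1/2}.
\]
Apply this to $\reps-1=2\aeps+\aeps^2$ and to
$\nabla\reps=2\nabla\aeps+2\aeps\nabla\aeps$. It gives
\[
\|\reps-1\|_{L^2}\le C\eps^{1/2},\qquad
\|\nabla\reps\|_{L^2}\le C\big(1+\|\aeps\|_{H^2}^{1/2}\big).
\]
So $\reps-1$ is bounded in $L^4H^1$, and (iii) follows by interpolation.
\end{proof}

\subsection{Bounds on the momentum}

\begin{lemma}\label{lem:momentum}
We have $\meps-\Leps\to0$ in $L^2L^2$ and $\nabla\meps-\Teps\to0$ in $L^2L^1$.
Moreover, $\meps$ is bounded in $L^2H^{1/2}$.
\end{lemma}

\begin{proof}
By the definition of $\meps$ and by \eqref{eq:T},
\[
\meps-\Leps=\aeps\Leps,\qquad
\nabla\meps-\Teps=\aeps\Teps+2\Leps\otimes\nabla\aeps.
\]
H\"older's inequality, \eqref{eq:bounds} and Lemma~\ref{lem:density} yield
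\begin{align*}
\|\meps-\Leps\|_{L^2L^2}&\le C\|\aeps\|_{L^2L^\infty}\to0,\\
\|\nabla\meps-\Teps\|_{L^2L^1}
&\le C\big(\|\aeps\|_{L^\infty L^2}+\|\nabla\aeps\|_{L^2L^2}\big)\to0,\\
\|\nabla\meps-\Teps\|_{L^2L^{3/2}}
&\le C\big(\|\aeps\|_{L^\infty L^6}+\|\nabla\aeps\|_{L^2L^6}\big)\le C.
\end{align*}
As $L^2$ and $L^{3/2}$ embed in $H^{-1/2}$, both $\meps$ and $\nabla\meps$ are
bounded in $L^2H^{-1/2}$. Equivalently, $\meps$ is bounded in $L^2H^{1/2}$.
\end{proof}

\section{Acoustic waves}\label{sec:ac}

We prove the following quantitative form of Theorem~\ref{thm:main}(ii).

\begin{theorem}\label{thm:ac}
Let $2<q<3$ and $\theta=1-\frac2q\in(0,\frac13)$. Then
\[
\|\Q\meps\|_{L^2L^q}\le C\eps^{\alpha},\qquad
\alpha=\frac{\theta(1-3\theta)}{2(2+11\theta)}>0.
\]
\end{theorem}

Let $\seps=(\reps-1)/\eps$. By \eqref{eq:energy},
$\nabla\reps^\gamma/(\gamma\eps^2)
=\eps^{-1}\nabla\seps+(\gamma-1)\nabla\pi_\eps(\reps)$. The equations of motion
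therefore take the form of the classical acoustic system
\begin{equation}\label{eq:AW}
\partial_t\seps+\frac1\eps\dive\meps=0,\qquad
\partial_t\meps+\frac1\eps\nabla\seps=\Feps,
\end{equation}
where the source contains the whole quantum term:
\[
\Feps=-\dive\mathbf M_\eps-(\gamma-1)\nabla\pi_\eps(\reps)
+\kappa^2\nabla\Delta(\reps-1).
\]

\begin{lemma}\label{lem:source}
The source $\Feps$ is bounded in $L^2H^{-3}$, and the data $\seps^0,\meps^0$
are bounded in $H^{-2}$.
\end{lemma}

\begin{proof}
Write $\sqrt{\reps}\,\Seps=\Seps+\aeps\Seps$. By \eqref{eq:bounds} and
Lemma~\ref{lem:density}(i), $\mathbf M_\eps$ and $\pi_\eps(\reps)$ are bounded
in $L^2(L^1+L^2)\subset L^2H^{-2}$. By Lemma~\ref{lem:density}(iii),
$\reps-1$ is bounded in $L^2L^2$. This gives the bound on $\Feps$. Finally,
$\seps^0=(2+\aeps^0)\aeps^0/\eps$ and $\meps^0=(1+\aeps^0)\Leps^0$ are bounded
in $L^1+L^2$, by \eqref{eq:data} and Lemma~\ref{lem:density}(i).
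\end{proof}

The only dispersive information we need is the next inequality, which is proved
in Appendix~\ref{app:disp}. For $0<\delta\le1$, let $J_\delta=e^{-\delta|D|}$.

\begin{proposition}\label{prop:disp}
For all $\eps,\delta\in(0,1]$ and $f\in H^{-3}$,
\[
\big\|J_\delta e^{it|D|/\eps}f\big\|_{L^2L^\infty}
\le C\eps^{1/4}\delta^{-17/4}\|f\|_{H^{-3}}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:ac}]
For fixed $\eps$ we have $\seps,\meps\in L^2L^2$. By \eqref{eq:AW} they
belong to $H^1(0,T;H^{-3})$ and take the initial values $\seps^0,\meps^0$. Set
\[
\weps=\Q\meps+i|D|^{-1}\nabla\seps,\qquad\text{so that}\qquad
\Q\meps=\re\weps.
\]
Since $\nabla\dive=-|D|^2\Q$, system \eqref{eq:AW} gives
$\partial_t\weps=i\eps^{-1}|D|\weps+\Q\Feps$. Hence
\[
\weps(t)=e^{it|D|/\eps}\weps(0)+\int_0^te^{it|D|/\eps}f_s\dd s,\qquad
f_s=e^{-is|D|/\eps}\Q\Feps(s),
\]
and $\|f_s\|_{H^{-3}}\le\|\Feps(s)\|_{H^{-3}}$. Consequently,
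\[
\|J_\delta\Q\meps(t)\|_{L^\infty}
\le\|J_\delta e^{it|D|/\eps}\weps(0)\|_{L^\infty}
+\int_0^T\|J_\delta e^{it|D|/\eps}f_s\|_{L^\infty}\dd s.
\]
Take the $L^2$ norm in $t$. Minkowski's inequality,
Proposition~\ref{prop:disp} and Lemma~\ref{lem:source} give
\[
\|J_\delta\Q\meps\|_{L^2L^\infty}
\le C\eps^{1/4}\delta^{-17/4}
\big(\|\weps(0)\|_{H^{-3}}+\|\Feps\|_{L^1H^{-3}}\big)
\le C\eps^{1/4}\delta^{-17/4}.
\]
We also have $\|J_\delta\Q\meps\|_{L^2L^2}\le\|\meps\|_{L^2L^2}\le C$. So, by
H\"older's inequality,
\begin{equation}\label{eq:low}
\|J_\delta\Q\meps\|_{L^2L^q}\le C\eps^{\theta/4}\delta^{-17\theta/4}.
\end{equation}

For the remainder we use the embedding $H^{3\theta/2}\subset L^q$, the
inequality $1-e^{-\delta|\xi|}\le(\delta|\xi|)^{(1-3\theta)/2}$ and
Lemma~\ref{lem:momentum}:
\begin{equation}\label{eq:high}
\|(I-J_\delta)\Q\meps\|_{L^2L^q}
\le C\delta^{(1-3\theta)/2}\|\meps\|_{L^2H^{1/2}}
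\le C\delta^{(1-3\theta)/2}.
\end{equation}
With $\delta=\eps^{\theta/(2+11\theta)}$, the right-hand sides of
\eqref{eq:low} and \eqref{eq:high} both equal $C\eps^\alpha$.
\end{proof}

\section{Convergence to the limiting system}\label{sec:conv}

We recall the Aubin--Lions lemma \cite[Corollary 4]{S}. Let
$X\subset Y\subset Z$ be continuously embedded Banach spaces, the first
embedding being compact. If a family is bounded in $L^2X$ and its time
derivatives are bounded in $L^2Z$, then it is relatively compact in $L^2Y$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Parts (i) and (ii) follow from Lemma~\ref{lem:density}(iii) and
Theorem~\ref{thm:ac}. Let $\Leps\overset{*}{\rightharpoonup}u$ in
$L^\infty L^2$.

\emph{Strong convergence.} By Lemma~\ref{lem:momentum}, $\P\meps$ is bounded
in $L^2H^{1/2}$. By \eqref{eq:AW} and Lemma~\ref{lem:source},
$\partial_t\P\meps=\P\Feps$ is bounded in $L^2H^{-3}$. The Aubin--Lions lemma,
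applied to $H^{1/2}(B)\subset L^2(B)\subset H^{-3}(B)$, shows that $\P\meps$ is
relatively compact in $L^2L^2(B)$ for every ball $B$. Moreover,
\[
\Leps-\P\meps=\Q\meps-(\meps-\Leps)\to0\quad\text{in }L^2L^2(B),
\]
by Theorem~\ref{thm:ac} and Lemma~\ref{lem:momentum}. So $u$ is the only
possible limit point, and $\P\meps$, $\Leps$ and $\meps$ all converge to $u$ in
$L^2L^2_{loc}$. In particular, $\dive u=0$.

\emph{Regularity.} By Lemma~\ref{lem:momentum}, $\Teps$ has the same
distributional limit as $\nabla\meps$, namely $\nabla u$. Since $\Teps$ is
bounded in $L^2L^2$, we obtain $u\in L^\infty L^2\cap L^2H^1$ and
\begin{equation}\label{eq:Slimit}
\Seps\rightharpoonup\D u\quad\text{in }L^2L^2.
\end{equation}
The inequality $\|u\|_{H^s}\le\|u\|_{L^2}^{1-s}\|u\|_{H^1}^s$ now gives
$u\in L^{2/s}H^s$ for $0\le s\le1$. Since $\frac2s>\frac4{1+4s}$, this proves
(iv).

\emph{The equation.} Test \eqref{eq:mom} with a divergence-free
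$\psi\in C_c^\infty([0,T)\times\R^3;\R^3)$. The gradient terms drop out,
leaving
\[
\int\meps^0\cdot\psi(0)
+\int_0^T\!\!\int\meps\cdot\partial_t\psi+\mathbf M_\eps:\nabla\psi=0,
\]
where
\[
\mathbf M_\eps=\Leps\otimes\Leps-2\nu\Seps
+\big(4\kappa^2\nabla\aeps\otimes\nabla\aeps-2\nu\aeps\Seps\big).
\]
The bracket tends to $0$ in $L^1L^1$, because $\aeps\to0$ in $L^2H^1$. The
strong convergence of $\Leps$ and \eqref{eq:Slimit} then show that
$\mathbf M_\eps\rightharpoonup u\otimes u-2\nu\D u$ in $L^1L^1_{loc}$. Finally,
$\meps^0-\Leps^0=\aeps^0\Leps^0\to0$ in $L^1$, so
\[
\int\meps^0\cdot\psi(0)\to\int u_0\cdot\psi(0)=\int\P u_0\cdot\psi(0).
\]
Thus \eqref{eq:weakINS} holds with $v_0=\P u_0$, which completes the proof of
(iii).
\end{proof}

\begin{remark}
For the well-prepared data of \cite{AHM} one has $u_0=\P u_0$ and
$E_\eps(0)\to\frac12\|u_0\|_{L^2}^2$. The energy inequality for $u$ then
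follows as in that paper. Along a subsequence, $\Leps(t)\to u(t)$ in
$L^2_{loc}$ for almost every $t$. Also
$2\|\D u\|_{L^2}^2=\|\nabla u\|_{L^2}^2$, because $\dive u=0$. By
\eqref{eq:Slimit} and lower semicontinuity in \eqref{eq:EI},
\[
\frac12\|u(t)\|_{L^2}^2+\nu\int_0^t\|\nabla u\|_{L^2}^2\dd s
\le\frac12\|u_0\|_{L^2}^2\qquad\text{for almost every }t.
\]
\end{remark}

\appendix

\section{A dispersive estimate for the acoustic system}\label{app:disp}

\begin{proof}[Proof of Proposition~\ref{prop:disp}]
For $\re z>0$, the operator $e^{-z|D|}$ is convolution with the Poisson kernel.
In polar coordinates,
\begin{align*}
p_z(x)&=\frac1{(2\pi)^3}\int_{\R^3}e^{ix\cdot\xi-z|\xi|}\dd\xi
=\frac1{2\pi^2|x|}\int_0^\infty\lambda e^{-z\lambda}\sin(\lambda|x|)\dd\lambda\\
&=\frac{z}{\pi^2(z^2+|x|^2)^2}=\frac1{\pi^2z\,(z+|x|^2/z)^2}.
\end{align*}
Since $\re(1/z)>0$, we have $\big|z+|x|^2/z\big|\ge\re z$. Also
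$|z|^2\ge\re z\,|\im z|$. Therefore
\begin{equation}\label{eq:kernel}
\|p_z\|_{L^\infty}\le(\re z)^{-5/2}|\im z|^{-1/2}.
\end{equation}

Let $V(t)=J_{\delta/2}e^{it|D|/\eps}$. Then $V(t)V(s)^*=e^{-z|D|}$ with
$z=\delta-i(t-s)/\eps$. Let $g$ be bounded and compactly supported in
$(0,T)\times\R^3$, and put $h(t)=\|g(t)\|_{L^1}$. By \eqref{eq:kernel},
\begin{align*}
\Big\|\int_0^TV(t)^*g(t)\dd t\Big\|_{L^2}^2
&=\int_0^T\!\!\int_0^T\big\langle V(t)V(s)^*g(s),g(t)\big\rangle\dd s\dd t\\
&\le\frac{\eps^{1/2}}{\delta^{5/2}}\int_0^T\!\!\int_0^T
\frac{h(t)h(s)}{|t-s|^{1/2}}\dd s\dd t
\le\frac{4(\eps T)^{1/2}}{\delta^{5/2}}\|g\|_{L^2L^1}^2.
\end{align*}
The last step uses $2h(t)h(s)\le h(t)^2+h(s)^2$ and
$\int_0^T|t-s|^{-1/2}\dd s\le4T^{1/2}$. For $\varphi\in L^2$, the
Cauchy--Schwarz inequality now gives
\[
\Big|\int_0^T\langle V(t)\varphi,g(t)\rangle\dd t\Big|
\le2(\eps T)^{1/4}\delta^{-5/4}\|\varphi\|_{L^2}\|g\|_{L^2L^1}.
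\]
Taking the supremum over $g$ with $\|g\|_{L^2L^1}\le1$, we get
\[
\|V(t)\varphi\|_{L^2L^\infty}
\le2(\eps T)^{1/4}\delta^{-5/4}\|\varphi\|_{L^2}.
\]
It remains to choose $\varphi=J_{\delta/2}f$. Then
$V(t)\varphi=J_\delta e^{it|D|/\eps}f$, and
$\|\varphi\|_{L^2}\le C\delta^{-3}\|f\|_{H^{-3}}$ because
$(1+|\xi|^2)^{3/2}e^{-\delta|\xi|/2}\le C\delta^{-3}$ for $\delta\le1$.
\end{proof}

\end{document}
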